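\documentclass[aps,prd,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Quantum walk search without exceptional configurations or logarithmic overhead, on arbitrary graphs and on lattices with long-range edges of the Hanoi network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several standard coins fail to find certain configurations of marked vertices on periodic lattices with long-range edges of the Hanoi network of degree four (HN4). Simulations by Watanabe and Giri suggest that a modified coin finds every configuration. In this article, we give a discrete-time quantum walk for which this can be proved on every graph, with a full quadratic speedup. First, we show that a coined walk with one extra qubit and a slowly varying shift finds a vertex of any marked set, with any fixed probability below one, in $\cO(\sqrt{\HT})$ steps, where $\HT$ is the classical hitting time. This removes the logarithmic factors from the best known bounds for reversible Markov chains. Second, we show that no walk in a broad class is faster by more than a constant factor on any configuration. Third, we determine the worst-case time to find one of $M$ marked vertices among $N$ on the HN4 lattices. Within that class it is $\Theta(\sqrt{N\log N\log(2N/M)})$ in one dimension and $\Theta(M^{-1/4}\sqrt{N\log 2M})$ in two. Additionally, we derive the success probability and running time of the modified coin.
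\end{abstract}

\maketitle

\section{Introduction}\label{in}

Grover's algorithm \cite{grover} locates a marked item in an unsorted database quadratically faster than classical sampling. In spatial search the items are the vertices of a graph, and one step can move amplitude only along an edge. The classical benchmark is then the hitting time $\HT$, the expected number of steps in which a random walk, started from its stationary distribution, reaches a marked vertex. The counterpart of Grover's result would be a quantum walk that finds a marked vertex in $\cO(\sqrt{\HT})$ steps, whatever the graph and the marked set.

The usual coined walks \cite{skw,akr} and the lackadaisical walk \cite{wong} do not have this property. They have {\it exceptional configurations}, for which the success probability never grows appreciably \cite{ar,nr}, often because the initial state is close to a stationary state \cite{nr,pvw}. Giri \cite{giri} proposed a coin $\cC_G$ that flips only the self-loops of marked vertices. Watanabe and Giri \cite{wg} compared it with the Grover, SKW and lackadaisical coins on one- and two-dimensional lattices with HN4 edges \cite{hn}. They constructed new exceptional configurations for the Grover and lackadaisical coins, and concluded from simulations that $\cC_G$ finds all configurations. They left its success probability and running time as an open problem. The running times reported for these lattices are also numerical. They include $\cO(N^{0.50}\log N)$ for one marked vertex in one dimension \cite{gk}, see also \cite{mpb}, and $\cO(\sqrt{N/M})$ in two dimensions, as quoted in \cite{wg}.

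For general graphs, Szegedy \cite{sz} showed that the presence of marked vertices can be {\it detected} in $\cO(\sqrt{\HT})$ steps. Krovi, Magniez, Ozols and Roland \cite{kmor} showed that a unique marked vertex can be {\it found} in that time; see also \cite{tulsi,mnrs,dh}. For several marked vertices their bound involves an extended hitting time, which can be far larger than $\HT$. Ambainis, Gily\'en, Jeffery and Kokainis \cite{agjk} handled arbitrary marked sets, at the price of logarithmic factors in $\HT$. Such factors are also present in the later algorithms \cite{agj,pid,acnr}, and in the bounds used in recent work \cite{li,rm}. To our knowledge, they have not been removed.

In this article, we remove them. We add one qubit to the coin space and let the walker stay in place with an amplitude $\sin\theta$, which is raised slowly from a small value to one. The stationary states now do the searching. For small $\theta$ the initial state is close to one of them, and at $\theta=\pi/2$ all of them lie on the marked vertices. In between they are protected by a gap of order $\theta$, for every graph and every marked set. A single run of $\cO(\sqrt{\HT})$ steps therefore succeeds, without amplitude amplification and without knowledge of the number of marked vertices. We then prove a matching lower bound for a class of walks that includes the four coins of \cite{wg}, and we evaluate both bounds on the HN4 lattices.

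Several ingredients come from earlier work. An extra control qubit was used by Tulsi \cite{tulsi}. Adiabatic spatial search was studied in \cite{kor}, along a different path that makes the marked vertices absorbing. Opening a gap with an anticommuting term is familiar from adiabatic linear-system solvers \cite{sso}. Our error estimate is a discrete adiabatic argument \cite{dks,costa}, with a power-law schedule of the kind used in \cite{jrs,al,costa}. The new element is the family of walks whose stationary states have the three properties just described.

The article is arranged as follows. Section \ref{gen} defines the walk, proves the upper and lower bounds on an arbitrary graph, and analyzes $\cC_G$. Sections \ref{1D} and \ref{2D} treat the one- and two-dimensional lattices with HN4 edges, and Section \ref{con} concludes.

\section{Quantum walk search on an arbitrary graph}\label{gen}

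We describe a finite connected graph by its arcs. An arc $e$ has an origin $o(e)$, a reverse $\bar e$, and a weight $w_e=w_{\bar e}>0$, with $\sum_e w_e=1$. Multiple edges and loops are allowed. A lackadaisical self-loop has $\bar e=e$, while a directed self-loop of HN4 is a pair $e\neq\bar e$ with a common origin. Put $\pi_v=\sum_{o(e)=v}w_e$. The random walk $P$ leaves $v$ along $e$ with probability $w_e/\pi_v$ and arrives at $o(\bar e)$. Every finite irreducible reversible Markov chain has this form.

Let $\cM$ be a nonempty proper set of $M$ marked vertices. Let $\tau\ge0$ be the first time at which the random walk, started from $\pi$, is in $\cM$. Then $\HT=\E[\tau]$.

The Hilbert space has one basis state for each arc, and the flip-flop shift is $S\ket e=\ket{\bar e}$. To a real function $f$ on the vertices we attach the state
\begin{equation}
\ket f=\sum_e\sqrt{w_e}\,f(o(e))\,\ket e .
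\end{equation}
Thus $\langle f|g\rangle=\sum_v\pi_vf(v)g(v)$ and $\langle f|S|g\rangle=\langle f|Pg\rangle$. The constant function gives the usual initial state $\ket\one$. The Grover diffusion $D$ equals $+1$ on the span of the states $\ket f$ and $-1$ on its orthogonal complement. It acts separately at each vertex, so it commutes with the projector $\Pi$ onto arcs with marked origin. The energy of $f$ is
\begin{equation}
\cE(f)=\langle f|(\I-S)|f\rangle=\tfrac12\|(\I-S)\ket f\|^2
=\tfrac12\sum_ew_e\,[f(o(e))-f(o(\bar e))]^2 .
\end{equation}

Let $\one_U$ be the indicator of the unmarked vertices, and let $P_U$ be the restriction of $P$ to them. Then $\Pr(\tau>k)=\langle\one_U|P_U^k\one_U\rangle$, and so
\begin{equation}\label{var}
\HT=\langle\one_U|(\I-P_U)^{-1}\one_U\rangle
=\max_{f\ne0,\ f|_\cM=0}\frac{\langle\one|f\rangle^2}{\cE(f)} .
\end{equation}
On an unweighted $d$-regular graph with $N$ vertices, $\langle\one|f\rangle$ is the mean $\bar f$, and
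\begin{equation}
\cE(f)=\frac{W(f)}{dN},\qquad W(f)=\sum_{\text{edges }\{x,y\}}[f(x)-f(y)]^2 .
\end{equation}

\subsection{Searching for an arbitrary configuration}

We add a qubit with Pauli operators $X$ and $Z$, where $Z\ket\uparrow=\ket\uparrow$ and $Z\ket\downarrow=-\ket\downarrow$. The coin, the shift and the evolution operator are
\begin{equation}\label{walk}
\cC=Z\otimes D(\I-\Pi)+\I\otimes\Pi,\qquad
S_\theta=\cos\theta\,Z\otimes S+\sin\theta\,X\otimes\I,\qquad
\cU(\theta)=S_\theta\,\cC .
\end{equation}
Both $\cC$ and $S_\theta$ are Hermitian and square to the identity. The coin needs two membership checks and one controlled $D$. To apply $S_\theta$, one writes the eigenvalue $\pm1$ of $S$ into a work qubit, applies $\pm\cos\theta\,Z+\sin\theta\,X$, and uncomputes. This needs two controlled shifts. One step therefore costs $\cO(1)$ ordinary walk steps and checks.

Given a number of steps $T$ and an angle $0<\theta_0<\pi/2$, we define for real $0\le t\le T$
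\begin{equation}\label{sched}
\theta(t)^{-1/2}=\Bigl(1-\frac tT\Bigr)\theta_0^{-1/2}+\frac tT\Bigl(\frac\pi2\Bigr)^{-1/2}.
\end{equation}
The search is
\begin{equation}\label{init}
\ket{\psi(0)}=\Bigl(\cos\frac{\theta_0}2\ket\uparrow+\sin\frac{\theta_0}2\ket\downarrow\Bigr)\otimes\ket\one,
\qquad \ket{\psi(t+1)}=\cU(\theta(t))\ket{\psi(t)} ,
\end{equation}
and its success probability is $p=\|\Pi\ket{\psi(T)}\|^2$.

\begin{theorem}\label{main}
For every graph and every configuration $\cM$,
\begin{equation}\label{bound}
\sqrt p\ \ge\ \sqrt{\E\bigl[(\cos\theta_0)^\tau\bigr]}-\frac{100}{T\theta_0}.
\end{equation}
In particular, for $0<\epsilon<1$, the choice $\theta_0=100/(\epsilon T)$ gives $p\ge1-3\epsilon$ for every $T\ge100\,\epsilon^{-3/2}\sqrt{\max(\HT,1)}$.
\end{theorem}

In terms of the usual setup, update and checking costs $\mathsf S,\mathsf U,\mathsf C$ \cite{agjk}, a marked vertex is found at cost $\cO(\mathsf S+\sqrt{\HT}\,(\mathsf U+\mathsf C))$ when $\HT\ge1$. Only an upper bound on $\HT$ is needed, since a longer run cannot overshoot. If no bound is known, take $\epsilon=1/12$ and double $T$ after each failure. Every run past the threshold fails with probability at most $1/4$, so the expected total number of steps remains $\cO(\sqrt{\HT})$.

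The proof occupies the next two sub-subsections.

\subsubsection{Stationary states}

Let $K(\theta)$ be the orthogonal projector onto the stationary states, that is, onto the eigenspace of $\cU(\theta)$ with eigenvalue one.

\begin{lemma}\label{stat}
Let $0<\theta\le\pi/2$.
\begin{enumerate}
\item[(a)] Every eigenvalue $z\neq1$ of $\cU(\theta)$ satisfies $|z-1|\ge2\sin(\theta/2)$.
\item[(b)] Every stationary state of $\cU(\pi/2)$ is supported on the marked vertices.
\item[(c)] $\|K(\theta_0)\ket{\psi(0)}\|^2=\E[(\cos\theta_0)^\tau]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\cC_0=Z\otimes D$. Then $\cC=\I-2Q$, where $Q=(\I-\Pi)(\I-\cC_0)/2$ is a projector with $\cC_0Q=Q\cC_0=-Q$. Since $X$ anticommutes with $\cC_0$,
\[
S_\theta\cC_0+\cC_0S_\theta=\cos\theta\ \I\otimes(SD+DS).
\]
Multiplying by $Q$ on both sides gives
\begin{equation}\label{key}
\|QS_\theta Q\|\le\cos\theta .
\end{equation}

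(a) The operator $\cU+\cU^\dagger=S_\theta\cC+\cC S_\theta$ commutes with $\cC$, hence with $Q$. On the range of $Q$ it equals $-2QS_\theta Q$. Let $x$ be an eigenvector of $\cU$ with eigenvalue $z$. If $Qx\ne0$, then $Qx$ is an eigenvector of $\cU+\cU^\dagger$ with eigenvalue $2\,\mathrm{Re}\,z$, and eq.~\eqref{key} gives $|\mathrm{Re}\,z|\le\cos\theta$. If $Qx=0$, then $\cU x=S_\theta x$, so $z=\pm1$. This proves (a). It also shows that $x$ is stationary exactly when
\begin{equation}\label{fix}
Qx=0\quad\text{and}\quad S_\theta x=x .
\end{equation}

(b) At $\theta=\pi/2$, eq.~\eqref{fix} implies that $y=(\I-\Pi)x$ is fixed by both $\cC_0$ and $X$. These operators anticommute, so $y=0$.

(c) Put $\lambda=\cos\theta_0$ and $F=(\I+S_{\theta_0})/2$. By eq.~\eqref{key}, $QFQ$ is invertible on the range of $Q$. By eq.~\eqref{fix}, the stationary states form the orthogonal complement of the range of $FQ$ within the range of $F$. Hence
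\[
K(\theta_0)=F-FQ\,(QFQ)^{-1}QF .
\]
The initial state satisfies $F\ket{\psi(0)}=\ket{\psi(0)}$ and $Q\ket{\psi(0)}=\sin(\theta_0/2)\ket\downarrow\ket{\one_U}$. If $f$ vanishes on $\cM$, then $Q$ fixes $\ket\downarrow\ket f$, annihilates $\ket\uparrow\ket f$, and maps $\ket\downarrow S\ket f$ to $\ket\downarrow\ket{P_Uf}$. It follows that
\[
QFQ\,\ket\downarrow\ket f=\tfrac12\ket\downarrow\ket{(\I-\lambda P_U)f}.
\]
Using $2\sin^2(\theta_0/2)=1-\lambda$, we obtain
\begin{equation}\label{overlap}
1-\|K(\theta_0)\ket{\psi(0)}\|^2=(1-\lambda)\langle\one_U|(\I-\lambda P_U)^{-1}\one_U\rangle
=(1-\lambda)\sum_{k\ge0}\lambda^k\Pr(\tau>k)=1-\E[\lambda^\tau].
\end{equation}
\end{proof}

\subsubsection{Evolution of the stationary states}

\begin{proof}[Proof of Theorem \ref{main}]
Write $A(t)=\cU(\theta(t))-\I$ and $\gamma=2\sin(\theta/2)$, so that $0.9\,\theta\le\gamma\le\min(\theta,\sqrt2)$. A dot denotes $d/dt$. The schedule \eqref{sched} obeys
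\[
\dot\theta=\beta\theta^{3/2},\qquad\ddot\theta=\frac{3\dot\theta^2}{2\theta},\qquad 0<\beta\le\frac2{T\sqrt{\theta_0}} ,
\]
with $\beta$ constant. The first two derivatives of $\cU$ with respect to $\theta$ are unitary. Hence $\|\dot A\|=\dot\theta$ and $\|\ddot A\|\le\dot\theta^2+\ddot\theta\le3\dot\theta^2/\gamma$.

By Lemma \ref{stat}(a), $K$ is the integral of the resolvent of $A$ over a fixed small circle around zero, so it is smooth in $t$. So is $R=(A+K)^{-1}-K$, which satisfies
\[
AR=RA=\I-K,\qquad RK=KR=0,\qquad\|R\|\le1/\gamma .
\]
Differentiating these identities together with $AK=KA=0$ and $K^2=K$ gives
\[
\dot K=-R\dot AK-K\dot AR,\qquad \dot R=-R\dot AR+\bigl(R^2\dot AK+K\dot AR^2\bigr).
\]
The two terms in parentheses are opposite off-diagonal blocks with respect to $K$, so the norm of their sum is the larger of their norms. Thus $\|\dot R\|\le2\dot\theta/\gamma^2$.

Let $\phi(0)$ be the unit vector along $K(\theta_0)\ket{\psi(0)}$, and let $\phi$ solve $\dot\phi=[\dot K,K]\phi$. The generator is anti-Hermitian, so $\|\phi\|=1$. The vector $K\phi$ solves the same equation with the same initial value, so $K\phi=\phi$. Consequently $\dot\phi=-R\dot A\phi$. Put $\eta=R\dot\phi$. The product rule gives
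\begin{equation}\label{ders}
\|\dot\phi\|\le\frac{\dot\theta}\gamma,\qquad
\|\ddot\phi\|\le(2+3+1)\frac{\dot\theta^2}{\gamma^2},\qquad
\|\eta\|\le\frac{\dot\theta}{\gamma^2}\le\frac{1.25\,\beta}{\sqrt{\theta_0}},\qquad
\|\dot\eta\|\le(2+6)\frac{\dot\theta^2}{\gamma^3}.
\end{equation}

The vector $\chi=\phi+\eta$ nearly follows the walk. Indeed, $A\phi=0$ and $A\eta=\dot\phi$, so $\cU(\theta(t))\chi(t)=\phi(t)+\dot\phi(t)+\eta(t)$. By Taylor's formula and eq.~\eqref{ders},
\[
\|\chi(t+1)-\cU(\theta(t))\chi(t)\|\le\int_t^{t+1}\bigl(\|\ddot\phi\|+\|\dot\eta\|\bigr)dt'
\le23\int_t^{t+1}\frac{\dot\theta^2}{\theta^3}\,dt',
\]
because $(6\sqrt2+8)/0.9^3<23$. Moreover,
\[
\int_0^T\frac{\dot\theta^2}{\theta^3}\,dt=\beta\int_{\theta_0}^{\pi/2}\theta^{-3/2}d\theta\le\frac{2\beta}{\sqrt{\theta_0}} .
\]
Let $\mathcal V$ be the product of the $T$ steps. Adding the one-step errors and the two endpoint values of $\|\eta\|$, we find
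\[
\|\phi(T)-\mathcal V\phi(0)\|\le(46+2.5)\frac{\beta}{\sqrt{\theta_0}}\le\frac{100}{T\theta_0}.
\]
By Lemma \ref{stat}(b), $\phi(T)$ is a unit vector on the marked vertices. Therefore
\[
\sqrt p\ge|\langle\phi(T)|\mathcal V|\psi(0)\rangle|\ge|\langle\phi(0)|\psi(0)\rangle|-\frac{100}{T\theta_0},
\]
and Lemma \ref{stat}(c) gives eq.~\eqref{bound}.

For the stated choice of parameters, $\theta_0<1$ and $\E[(\cos\theta_0)^\tau]\ge1-\theta_0^2\,\HT/2\ge1-\epsilon/2$. Hence $\sqrt p\ge\sqrt{1-\epsilon/2}-\epsilon$, which implies $p\ge1-3\epsilon$.
\end{proof}

\subsubsection{Other initial states}

The walk can also start from a single vertex, or from any distribution $\sigma$. Define
\[
\CT_\sigma=\max_{f\ne0,\ f|_\cM=0}\ \Bigl(\sum_v\sigma_vf(v)\Bigr)^2\Big/\cE(f).
\]
This is the total weight of the graph times the effective resistance from $\sigma$ to $\cM$. For a single starting vertex it is the commute time. Belovs \cite{bel} detects marked vertices in $\cO(\sqrt{\CT_\sigma})$ steps, and refs.~\cite{agj,pid} find one with logarithmic overhead. As in those works, we modify the graph on the support of $\sigma$.

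\begin{corollary}\label{start}
Let $B\ge\max(\CT_\sigma,1)$ and $0<\epsilon<1/2$. Multiply all weights by $\epsilon$, and add a self-loop $\mathrm{lp}_v$ of weight $(1-\epsilon)\sigma_v$ at each vertex $v$ in the support of $\sigma$. Run the search on the new graph with $\theta_0=\epsilon/\sqrt B$ and $T=\lceil100\,\epsilon^{-2}\sqrt B\,\rceil$, replacing $\ket\one$ in eq.~\eqref{init} by $\sum_v\sqrt{\sigma_v}\ket{\mathrm{lp}_v}$. Then $p\ge1-\cO(\sqrt\epsilon)$.
\end{corollary}

\begin{proof}
The new graph has stationary distribution $\pi'=\epsilon\pi+(1-\epsilon)\sigma$ and energy $\epsilon\cE$. Its state $\ket\one$ is within distance $\sqrt{2\epsilon}$ of the state used. Writing the inverse in eq.~\eqref{overlap} variationally, we have on the new graph
\[
1-\E[\lambda^\tau]=\max_{f|_\cM=0}\Bigl[\sum_v\pi'_v\bigl(2f(v)-f(v)^2\bigr)-\frac{\lambda\epsilon}{1-\lambda}\cE(f)\Bigr].
\]
The sum over $v$ is at most $\epsilon+2\sqrt{B\,\cE(f)}$. The maximum is therefore at most $\epsilon+(1-\lambda)B/(\lambda\epsilon)\le2\epsilon$, where we used $\lambda\ge1/2$ and $1-\lambda\le\theta_0^2/2$. Theorem \ref{main} gives $\sqrt p\ge\sqrt{1-2\epsilon}-\epsilon-\sqrt{2\epsilon}$.
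\end{proof}

\subsection{Limit on the success probability of other coins}

By a {\it coined search} we mean an algorithm with an arbitrary ancilla register and an initial state $\ket\alpha\otimes\ket\one$, each step of which consists of the following two operations.
\begin{enumerate}
\item A unitary coin that commutes with $\Pi$. It is arbitrary on the marked vertices and equals $V_1\otimes\frac{\I+D}2+V_2\otimes\frac{\I-D}2$ on the others.
\item A shift $V_3\otimes\frac{\I+S}2+V_4\otimes\frac{\I-S}2$.
\end{enumerate}
The ancilla unitaries $V_i$ may depend on the step and even on $\cM$. With self-loops counted as arcs, this class contains the four coins of \cite{wg}. It also contains the walk \eqref{walk}. Let $p(t)$ be the probability on the marked vertices after $t$ steps.

\begin{theorem}\label{low}
For every coined search, every $t\ge1$, and every real function $g$ equal to $1$ on $\cM$,
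\begin{equation}\label{test}
\sqrt{p(t)}\le\|\ket g\|+t\sqrt{2\cE(g)} .
\end{equation}
Consequently $p(t)\le6\Pr(\tau<t^2)$.
\end{theorem}

Related limits on walk-based search appear in \cite{mnrs}. Li \cite{li} uses low-energy functions vanishing on the marked set to bound general local algorithms on vertex-transitive graphs. The HN4 lattices are not vertex-transitive.

\begin{proof}
Let $f=\one-g$, so that $\Pi\ket f=0$. For any ancilla state $\ket\alpha$, the coin maps $\ket\alpha\ket f$ to $(V_1\ket\alpha)\ket f$. The shift maps $\ket\alpha\ket f$ to $(V_3\ket\alpha)\ket f$ with an error of at most $\|(\I-S)\ket f\|=\sqrt{2\cE(g)}$. The initial state is within $\|\ket g\|$ of a state of this form, which proves eq.~\eqref{test}.

Now let $k=t^2$ and $\lambda=2k/(2k+1)$. Let $g(v)$ be the expectation of $\lambda^\tau$ for the random walk started at $v$. Then $(\I-\lambda P)g$ is supported on $\cM$, where $g=1$. Hence
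\[
(1-\lambda)\|\ket g\|^2+\lambda\cE(g)=\langle g|(\I-\lambda P)g\rangle=\langle\one|(\I-\lambda P)g\rangle=(1-\lambda)\E[\lambda^\tau],
\]
and eq.~\eqref{test} gives $p(t)\le2[\|\ket g\|^2+2k\cE(g)]=2\E[\lambda^\tau]$. By stationarity, $\Pr(jk\le\tau<(j+1)k)\le\Pr(\tau<k)$ for every $j$. Since $\lambda^k\le2/3$, we get $\E[\lambda^\tau]\le3\Pr(\tau<k)$.
\end{proof}

Suppose that some coined search reaches $p(t)\ge1/2$ on a configuration. Then $\Pr(\tau<t^2)\ge1/12$, so $\E[(\cos\theta_0)^\tau]\ge1/24$ for $\theta_0=1/t$. With $T=1000\,t$, eq.~\eqref{bound} gives $p\ge1/100$. A constant number of runs of our walk therefore matches the best coined search up to a constant factor, on every configuration of every graph.

\subsection{Success probability of the $\cC_G$ coin}

Take a $d$-regular graph with $N$ vertices, and add at each vertex a self-loop whose weight is $l$ times that of an ordinary arc. The coin of \cite{giri,wg} is $\cC_G=DO$, where $O$ reverses the sign of the added loops at marked vertices. Let $\bar f_\cM$ be the mean of $f$ over $\cM$, and put
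\[
\omega=2\sqrt{\frac{lM}{N(d+l)}},\qquad \rho=\max_{f\text{ nonconstant}}\frac{(\bar f_\cM-\bar f)^2}{W(f)} .
\]

\begin{theorem}\label{cg}
For every configuration and $0\le t\le\pi/\omega$, the walk $S\cC_G$ started from $\ket\one$ has
\[
\sqrt{p(t)}=\sin\omega t+\cO\bigl(\sqrt{lM\rho}+\sqrt{M/N}\bigr),
\]
with an absolute implied constant.
\end{theorem}

\begin{proof}
We may assume $lM\rho\le1$. Let $\ket b$ be the normalized uniform superposition of the marked loops, so that $O\ket\one=\ket\one-\omega\ket b$ and $\langle f|b\rangle=\omega\bar f_\cM/2$. Let $h$ solve $(\I-P)h=\frac\omega2(\one-\frac NM\one_\cM)$, which is possible because the right side has mean zero. Put $\ket\xi=(\I-S)\ket h$. Then $\langle f|\xi\rangle=\omega(\bar f-\bar f_\cM)/2$ for every $f$. Taking $f=h$ and using $W=N(d+l)\cE$ gives $\cE(h)\le\sqrt{lM\rho\,\cE(h)}$. Hence $\|\xi\|^2=2\cE(h)\le2lM\rho$.

The vector $\ket y=\ket b+\ket\xi$ satisfies $\langle f|y\rangle=\omega\bar f/2$, so $D\ket y=\omega\ket\one-\ket y$. Also $OS\ket y=-\ket y$, since $\ket\xi$ is odd under $S$ and has no loop component. For $V=OSD$ it follows that
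\[
V\ket\one=\ket\one-\omega\ket y+\omega\ket\xi,\qquad V\ket y=\ket y+\omega\ket\one-\omega^2\ket b .
\]
Thus $x_t=\cos\omega t\,\ket\one-\sin\omega t\,\ket y$ obeys $\|Vx_t-x_{t+1}\|=\cO(\omega\|\xi\|+\omega^2)$. For $t\le\pi/\omega$ we obtain
\[
V^t\ket\one=\cos\omega t\,\ket\one-\sin\omega t\,\ket b+\cO(\|\xi\|+\omega).
\]
The claim follows from $(S\cC_G)^t=OV^tO$, because $O$ commutes with $\Pi$, $\|O\ket\one-\ket\one\|=\omega\le2\sqrt{M/N}$, and $\|\Pi\ket\one\|=\sqrt{M/N}$.
\end{proof}

For small $l$, the coin $\cC_G$ therefore finds every configuration with $M\ll N$, as asserted in \cite{wg}. Its first peak is at $t\simeq\frac\pi4\sqrt{dN/(lM)}$. The weights used in \cite{wg} are $l=dM/(2N)$. On both HN4 lattices $\rho=\cO(\log^2N)$, by eq.~\eqref{var} and the case $M=1$ of Theorems \ref{t1} and \ref{t2} below. For fixed $M$ and large $N$, those weights thus give a success probability close to one, but only after about $\pi N/(2\sqrt2M)$ steps. A quantum speedup with $\cC_G$ requires a larger $l$.

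\section{One-dimensional periodic lattice with long-range edges of HN4}\label{1D}

The vertices are the integers modulo $N=2^n$. The standard edges are $\{x,x+1\}$. The long-range edges of level $i$ are $\{2^iq,2^i(q+2)\}$, with $q$ odd. The vertices $0$ and $N/2$ carry directed self-loops, which make the degree $d=4$ and do not contribute to $W$.

\begin{theorem}\label{t1}
Every configuration of $M$ marked vertices has $\HT=\cO(N\log N\log(2N/M))$. The walk \eqref{walk} therefore finds it, with any fixed probability below one, in
\[
\cO\bigl(\sqrt{N\log N\log(2N/M)}\bigr)
\]
steps. Conversely, for large $N$ and every $M\le N/16$, there is a configuration of $M$ vertices on which every coined search needs this order of steps to reach $p(t)\ge1/2$. This remains true if lackadaisical loops of any common weight $l$ are added.
\end{theorem}

For $M=1$ the time is $\Theta(\sqrt N\log N)$, the scaling fitted numerically for the lackadaisical walk in \cite{gk}. It is now attained also at the exceptional vertices $0$ and $N/2$ of \cite{wg}.

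\subsection{Searching for an arbitrary configuration}

For a set $B$ of vertices, let $\Var_Bf$ be the variance of $f$ under the uniform distribution on $B$. Let $W_B$ be the part of $W$ that comes from edges inside $B$. The first lemma is a form of the standard truncation argument of potential theory \cite{mazya}.

\begin{lemma}\label{trunc}
Suppose that a graph has $2^k$ vertices, and that for each $1\le j\le k$ they can be partitioned into blocks $B$ of size $2^j$ with $\Var_Bf\le\kappa_jW_B(f)$ for all $f$. Let $f^*_s$ be the $s$th largest value of $f$. Then for every integer $0\le a<k$,
\[
(f^*_{2^a}-\bar f)^2\le18\,W(f)\sum_{j=a+1}^k\kappa_j .
\]
\end{lemma}

\begin{proof}
For $a\le j\le k-2$, put $\delta_j=f^*_{2^j}-f^*_{2^{j+1}}$ and $f_j=\min\{(f-f^*_{2^{j+1}})_+,\delta_j\}$. The function $f_j$ equals $\delta_j$ on at least $2^j$ vertices and is nonzero on fewer than $2^{j+1}$. It vanishes on at least half of each block $B$ of size $2^{j+2}$, so $\sum_Bf_j^2\le2|B|\Var_Bf_j$. Summing over the blocks gives $\delta_j^2\le8\kappa_{j+2}W(f_j)$.

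The $f_j$ are truncations of $f$ to non-overlapping ranges, so $\sum_jW(f_j)\le W(f)$. The Cauchy--Schwarz inequality yields
\[
(f^*_{2^a}-f^*_{2^{k-1}})^2\le8\,W(f)\sum_{j=a+2}^k\kappa_j .
\]
A median lies within one standard deviation of the mean, so $(f^*_{2^{k-1}}-\bar f)^2\le\kappa_kW(f)$. The inequality $(x+y)^2\le2x^2+2y^2$ completes the proof.
\end{proof}

\begin{lemma}\label{poin}
Every dyadic interval $I=[c2^k,(c+1)2^k)$ with $1\le k\le n$ satisfies $\Var_If\le72k\,W_I(f)$.
\end{lemma}

\begin{proof}
We use induction on $k$. On a path with $m$ vertices, the variance is at most $m/4$ times the sum of squared differences along the path. Let $m$ be the power of two with $72k\le m<144k$. If $2^k\le m$, the standard edges already give the claim.

Otherwise, cut $I$ into $m$ dyadic intervals $J$ of length $2^r$, where $1\le r<k$. Apply Lemma \ref{trunc} inside $J$ to $f$ and to $-f$, with $a=0$ and $\kappa_j=72j$. This gives
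\[
(\max_Jf-\min_Jf)^2\le72\cdot36\,k^2\,W_J(f).
\]
Let $\tilde f$ be constant on each $J$ and equal to $f$ at its midpoint, which is an odd multiple of $2^{r-1}$. The mean of $(f-\tilde f)^2$ over $I$ is at most $(72\cdot36\,k^2/m)\sum_JW_J(f)\le36k\sum_JW_J(f)$.

Consecutive midpoints are joined by long-range edges of level $r-1$, none of which lies inside a $J$. If $W'$ is the contribution of these edges, then $\Var_I\tilde f\le(m/4)W'\le36k\,W'$. Therefore
\[
\Var_If\le72k\Bigl(\sum_JW_J(f)+W'\Bigr)\le72k\,W_I(f).\qedhere
\]
\end{proof}

{\it Proof of the upper bound in Theorem \ref{t1}:} In eq.~\eqref{var} we may replace $f$ by $-|f|$. Then $f^*_{2^a}=0$ for $a=\lfloor\log_2M\rfloor$, and Lemma \ref{trunc} gives
\begin{equation}\label{htk}
\HT\le18\,dN\sum_{j=a+1}^{\log_2N}\kappa_j .
\end{equation}
With $\kappa_j=72j$ from Lemma \ref{poin}, the right side is $\cO(Nn(n-a))$. \qed

\subsection{Hardest configurations}

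We need a function of small energy for eq.~\eqref{test}. A smooth cutoff loses too much energy on the longest edges, so we correct it near their endpoints. We work first on the infinite line $\mathbb Z$, with the same standard and long-range edges. The origin has no long-range edge there.

\begin{lemma}\label{cut}
For all integers $a\ge12$ and $b\ge1$, there is a function $g:\mathbb Z\to[0,1]$ that vanishes for $|x|\ge2^{a+b}$, equals $1$ on at least $2^a$ points, and has $W(g)=\cO(1/(ab))$.
\end{lemma}

\begin{proof}
Let $c_k$ be the minimum of $W(u)$ over functions with $u(0)=1$ and $u(x)=0$ for $|x|\ge2^k$. This sequence is nonincreasing. Put $s=\lfloor a/2\rfloor$, and let $u$ attain $c_s$.

Let $h(x)$ be $1$ for $|x|\le2^a$, zero for $|x|\ge2^{a+b}$, and linear in $\log_2|x|$ in between. For $0<q\le q'$, the differences $h(2^iq)-h(2^iq')$ lie between $0$ and $b^{-1}\log_2(q'/q)$. Since $b$ is an integer, their sum over $i\in\mathbb Z$ is $\log_2(q'/q)$. Hence
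\begin{equation}\label{logsum}
\sum_i[h(2^iq)-h(2^iq')]^2\le b^{-1}\log_2^2(q'/q).
\end{equation}
Fix an integer $1\le m\le a$. For $y=2^iq$ with $q$ odd, define
\[
\tilde h(y)=h\bigl(2^i\max(|q|,m)\bigr),\qquad\delta_y=h(y)-\tilde h(y),\qquad g(x)=h(x)-\sum_{y\neq0}\delta_y\,u(x-y).
\]

If $\delta_y\ne0$, then $|y|<2^{a+b}$ and $2^i>2^a/m\ge2^{s+2}$. Such points $y$ are nonzero multiples of $2^{s+2}$. Their windows $|x-y|<2^s$ avoid the origin, lie in $|x|<2^{a+b}$, and cover at most half of $[-2^a,2^a)$. Thus $g$ has the required support, and it equals $1$ on at least $2^a$ points, including the origin.

Call an edge short if it is standard or has level below $s$. Translation by any of the points $y$ preserves the short edges, and no short edge meets two windows. The correction $h-g$ therefore has energy at most $c_s\sum_y\delta_y^2$ on the short edges. At the endpoints of short long-range edges we have $h=\tilde h$. An endpoint of any other long-range edge is a multiple of $2^s$, so it can lie in a window only as its center, and $g=\tilde h$ there. It follows that
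\[
W(g)\le2c_s\sum_y\delta_y^2+2\sum_x[h(x+1)-h(x)]^2+2\sum_{i\ge0}\sum_{q\text{ odd}}\bigl[\tilde h(2^i(q+2))-\tilde h(2^iq)\bigr]^2 .
\]
By eq.~\eqref{logsum}, the first sum is at most $(2/b)\sum_{q=1}^m\log_2^2(m/q)=\cO(m/b)$. The second is $\cO(2^{-a}/b^2)$. By eq.~\eqref{logsum} again, the third is $\cO(b^{-1}\sum_{q\ge m}q^{-2})=\cO(1/(mb))$. Truncating $g$ to $[0,1]$ does not increase $W$. For an absolute constant $C\ge1$, we thus have
\begin{equation}\label{rec}
W(g)\le\frac Cb\Bigl(m\,c_s+\frac1m\Bigr).
\end{equation}

This inequality also bounds $c_k$. Let $\alpha=1/(300C)$ and $k\ge1/\alpha$, and take $a=b=\lfloor k/2\rfloor$ and $m=\lceil\alpha k\rceil$. Then $g$ is admissible for $c_k$, while $a\ge k/3$, $s\ge k/5$ and $m\le2\alpha k\le a$. Eq.~\eqref{rec} gives
\[
k^2c_k\le150\,C\alpha\,s^2c_s+3C/\alpha=\tfrac12s^2c_s+900\,C^2 .
\]
By induction, $k^2c_k$ is bounded. For general $a$ and $b$, the choice $m=a$ in eq.~\eqref{rec} now proves the lemma.
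\end{proof}

{\it Proof of the lower bound in Theorem \ref{t1}:} Let $n\ge24$. Apply Lemma \ref{cut} with $a=\max(\lceil\log_2M\rceil,\lceil n/2\rceil)$ and $b=n-3-a\ge1$. The support of $g$ lies in $|x|<N/8$, and every edge meeting it lies in $|x|<N/4$. Hence $W(g)$ is unchanged on the periodic lattice, and $\|\ket g\|\le1/2$.

Mark $M$ of the points where $g=1$. With loops of any weight $l\ge0$, we have $\cE(g)\le W(g)/(4N)$. By eq.~\eqref{test}, $p(t)\ge1/2$ requires $t=\Omega(\sqrt{Nab})$. Finally, $a\ge n/2$ and $b=\Omega(\log(2N/M))$. \qed

\section{Two-dimensional periodic lattice with long-range edges of HN4}\label{2D}

The lattice now has size $\sqrt N\times\sqrt N$, with $\sqrt N=2^n$. Every row and every column is a copy of the graph of Section \ref{1D}, so $d=8$.

\begin{theorem}\label{t2}
Every configuration of $M$ marked vertices has $\HT=\cO(N\log(2M)/\sqrt M)$. The walk \eqref{walk} therefore finds it, with any fixed probability below one, in
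\[
\cO\bigl(M^{-1/4}\sqrt{N\log2M}\bigr)
\]
steps. Conversely, for large $N$ and every $M\le N/256$, there is a configuration of $M$ vertices on which every coined search needs this order of steps to reach $p(t)\ge1/2$. This remains true if lackadaisical loops of any common weight $l$ are added.
\end{theorem}

In particular, $\cO(\sqrt N)$ steps suffice for all the two-dimensional exceptional configurations of \cite{wg}. These are pairs joined by a standard or long-range edge, and vertices with one or two directed self-loops. The lower bound shows that no coined search achieves $\cO(\sqrt{N/M})$ on all configurations.

\subsection{Arbitrary and hardest configurations}

\begin{proof}[Proof of Theorem \ref{t2}]
For $1\le j\le2n$, partition the lattice into dyadic rectangles $B$ with sides $2^{\lceil j/2\rceil}$ and $2^{\lfloor j/2\rfloor}$. The variance on a rectangle is at most the average variance of its rows plus the average variance of its columns. Lemma \ref{poin} then gives
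\[
\Var_Bf\le72\,j\,2^{-\lfloor j/2\rfloor}\,W_B(f).
\]
With these values of $\kappa_j$, eq.~\eqref{htk} gives $\HT=\cO(N(a+1)2^{-a/2})$ for $a=\lfloor\log_2M\rfloor$. This is the upper bound.

For the lower bound, let $n\ge16$. Take $g$ from Lemma \ref{cut} with $b=1$ and $a=\max(12,\lceil\log_4M\rceil)\le n-4$. The function $G(x,y)=g(x)g(y)$ equals $1$ on at least $4^a\ge M$ vertices, and we mark $M$ of them. It satisfies $\|\ket G\|\le1/4$ and
\[
W(G)=2\,W(g)\sum_xg(x)^2=\cO(2^a/a).
\]
By eq.~\eqref{test}, $p(t)\ge1/2$ requires $t=\Omega(\sqrt{Na/2^a})=\Omega(M^{-1/4}\sqrt{N\log2M})$.
\end{proof}

\subsection{Random and diagonal configurations}

Configurations that are spread out are found faster. Let $\Delta$ be the graph Laplacian, so that $W(f)=f^T\Delta f$, and let $\Delta^+$ be its pseudoinverse. If $\mu$ is a probability vector supported on $\cM$ and $f$ vanishes on $\cM$, then $\bar f=(\one/N-\mu)^Tf$. The Cauchy--Schwarz inequality and eq.~\eqref{var} give
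\begin{equation}\label{mu}
\HT\le dN\,\mu^T\Delta^+\mu ,
\end{equation}
with equality for a single marked vertex. By Theorems \ref{t1} and \ref{t2}, the diagonal entries of $\Delta^+$ are therefore $\cO(\log^2N)$ in one dimension and $\cO(1)$ in two.

\subsubsection{Random configurations}

Mark $M$ independent uniform vertices, and let $\mu$ be their empirical distribution. The rows of $\Delta^+$ sum to zero, so the average of $\mu^T\Delta^+\mu$ is $\mathrm{tr}\,\Delta^+/(NM)=\cO(1/M)$. By Markov's inequality and Theorem \ref{main}, $\cO(\sqrt{N/M})$ steps suffice for any fixed fraction, below one, of these configurations. The rate quoted in \cite{wg} is thus attained for typical configurations.

\subsubsection{Diagonal configuration}

Let $\Delta_1$ be the Laplacian of one row, with real orthonormal eigenvectors $\varphi_k$. Then $\Delta=\Delta_1\otimes\I+\I\otimes\Delta_1$, and the uniform distribution on the diagonal is $\mu=N^{-1/2}\sum_k\varphi_k\otimes\varphi_k$. Eq.~\eqref{mu} gives $\HT\le4\,\mathrm{tr}\,\Delta_1^+=\cO(\sqrt N\log^2N)$. A diagonal vertex is therefore found in $\cO(N^{1/4}\log N)$ steps.

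\section{Conclusions}\label{con}

A quantum walk can find a marked vertex within a constant factor of Szegedy's detection time $\sqrt{\HT}$, for every reversible Markov chain and every marked set. The walk that does so has one extra qubit and a time-dependent shift, and it has no exceptional configurations.

In Section \ref{gen}, we proved this bound, extended it to arbitrary initial distributions, and showed that it cannot be beaten by more than a constant factor within the class of coined searches. We also obtained the success probability of $\cC_G$ up to and beyond its first peak, which answers the question of \cite{wg} for that coin at small loop weight.

In Sections \ref{1D} and \ref{2D}, we determined the worst-case search times on the two HN4 lattices, including the logarithmic factors. In two dimensions the rate $\sqrt{N/M}$ holds for random configurations and fails for clustered ones.

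The constant in Theorem \ref{main} has not been optimized, and the theorem makes no claim of an advantage at the small sizes simulated in \cite{wg}. Our lower bounds concern a single run of a coined search. It would be interesting to extend them to all local algorithms on the HN4 lattices, and to decide whether a time-independent walk can achieve $\cO(\sqrt{\HT})$ on every configuration.

\vspace{0.5cm}
Data availability statement: All results are analytical, and no data were generated.

\begin{thebibliography}{99}
\bibitem{grover} L. K. Grover, Phys. Rev. Lett. {\bf 79}, 325 (1997).
\bibitem{skw} N. Shenvi, J. Kempe, and K. B. Whaley, Phys. Rev. A {\bf 67}, 052307 (2003).
\bibitem{akr} A. Ambainis, J. Kempe, and A. Rivosh, Coins make quantum walks faster, arXiv:quant-ph/0402107.
\bibitem{wong} T. G. Wong, Grover search with lackadaisical quantum walks, arXiv:1502.04567.
\bibitem{ar} A. Ambainis and A. Rivosh, Quantum walks with multiple or moving marked locations, Proc. SOFSEM (2008).
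\bibitem{nr} N. Nahimovs and A. Rivosh, Exceptional configurations of quantum walks with Grover's coin, arXiv:1509.06862.
\bibitem{pvw} K. Pr\=usis, J. Vihrovs, and T. G. Wong, Phys. Rev. A {\bf 94}, 032334 (2016).
\bibitem{giri} P. R. Giri, Quantum walk search by Grover search on coin space, arXiv:2503.04031.
\bibitem{wg} S. Watanabe and P. R. Giri, Quantum walk search for exceptional configurations on one- and two-dimensional lattice with extra long-range edges of Hanoi network of degree four, arXiv:2504.16664.
\bibitem{hn} S. Boettcher, B. Gon\c{c}alves, and H. Guclu, J. Phys. A {\bf 41}, 252001 (2008).
\bibitem{gk} P. R. Giri and V. Korepin, Quantum search on Hanoi network, arXiv:1903.08020.
\bibitem{mpb} F. L. Marquezino, R. Portugal, and S. Boettcher, Spatial search algorithms on Hanoi networks, arXiv:1209.2871.
\bibitem{sz} M. Szegedy, Quantum speed-up of Markov chain based algorithms, Proc. FOCS (2004).
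\bibitem{kmor} H. Krovi, F. Magniez, M. Ozols, and J. Roland, Quantum walks can find a marked element on any graph, arXiv:1002.2419.
\bibitem{tulsi} A. Tulsi, Phys. Rev. A {\bf 78}, 012310 (2008).
\bibitem{mnrs} F. Magniez, A. Nayak, P. C. Richter, and M. Santha, Algorithmica {\bf 63}, 91 (2012).
\bibitem{dh} C. Dohotaru and P. H{\o}yer, Controlled quantum amplification, Proc. ICALP (2017).
\bibitem{agjk} A. Ambainis, A. Gily\'en, S. Jeffery, and M. Kokainis, Quadratic speedup for finding marked vertices by quantum walks, Proc. STOC (2020), arXiv:1903.07493.
\bibitem{agj} S. Apers, A. Gily\'en, and S. Jeffery, A unified framework of quantum walk search, arXiv:1912.04233.
\bibitem{pid} S. Piddock, Quantum walk search algorithms and effective resistance, arXiv:1912.04196.
\bibitem{acnr} S. Apers, S. Chakraborty, L. Novo, and J. Roland, Phys. Rev. Lett. {\bf 129}, 160502 (2022).
\bibitem{li} W. Li, Electrostatic limits on quantum spatial search, arXiv:2610.23560.
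\bibitem{rm} D. Ramos and D. Magano, Quantum-classical algorithm interpolation for spatial search, arXiv:2610.19255.
\bibitem{kor} H. Krovi, M. Ozols, and J. Roland, On the adiabatic condition and the quantum hitting time of Markov chains, arXiv:1004.2721.
\bibitem{sso} Y. Suba\c{s}{\i}, R. D. Somma, and D. Orsucci, Phys. Rev. Lett. {\bf 122}, 060504 (2019).
\bibitem{dks} A. Dranov, J. Kellendonk, and R. Seiler, J. Math. Phys. {\bf 39}, 1340 (1998).
\bibitem{costa} P. C. S. Costa, D. An, Y. R. Sanders, Y. Su, R. Babbush, and D. W. Berry, PRX Quantum {\bf 3}, 040303 (2022).
\bibitem{jrs} S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. {\bf 48}, 102111 (2007).
\bibitem{al} D. An and L. Lin, ACM Trans. Quantum Comput. {\bf 3}, 5 (2022).
\bibitem{bel} A. Belovs, Quantum walks and electric networks, arXiv:1302.3143.
\bibitem{mazya} V. Maz'ya, {\it Sobolev Spaces}, 2nd ed. (Springer, 2011).
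\end{thebibliography}

\end{document}
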